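\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Composition of FIO on Lie groupoids]{Composition of Fourier integral operators on Lie groupoids by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the composition theorem of Lescure and Vassout for Fourier integral operators on a Lie groupoid, for any excess and including the statement about families. One ordinary differential equation provides coordinates in which the phase of the convolution product is independent of the excess variables. Integrating the amplitude in these variables exhibits the product as a Lagrangian distribution. The same coordinates show that the product of the two Lagrangian submanifolds is Lagrangian. The proof uses neither stationary phase, nor the theorem on equivalence of phase functions, nor symplectic reduction.
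\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A Lagrangian distribution is locally an oscillatory integral with a non-degenerate phase function. On a Lie groupoid $G$, Lescure and Vassout \cite{LV} singled out the Lagrangian distributions which play the role of Fourier integral operators, and built a calculus for them. The central result of that calculus is the composition theorem \cite[Section 5.2]{LV}. If two $G$-relations $\Lambda_1,\Lambda_2\subset T^*G$ are cleanly convolable with excess $e$, then
\[
 I^{m_1}_c(G,\Lambda_1)*I^{m_2}_c(G,\Lambda_2)\subset I^{m_1+m_2+e/2+n^{(0)}/2-n/4}(G,\Lambda_1.\Lambda_2),
\]
where $n=\dim G$ and $n^{(0)}=\dim G^{(0)}$. Under an additional transversality condition, the product is a family Fourier integral $G$-operator. The module structure over pseudodifferential operators, the Egorov theorem and the $C^*$-continuity results of \cite{LV} are derived from this theorem, and the calculus is applied to evolution equations in \cite{LV2}.

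The convolution of two oscillatory integrals is an oscillatory integral whose phase is the sum of the two phases. The difficulty is that this sum is degenerate when $e>0$: it is only clean. One must then show that it generates a Lagrangian submanifold, and that the integral is a Lagrangian distribution of the right order.

We settle both points with one observation. Cleanness implies that $e$ of the fibre derivatives of the phase are linear combinations of the others, with smooth coefficients. Each such relation is a vector field, tangent to the fibres, which annihilates the phase on a whole open set. Following these fields gives coordinates in which $e$ variables are absent from the phase. The phase is non-degenerate in the remaining variables, and Fubini's theorem disposes of the absent ones. The order is read off the homogeneity of a Jacobian.

Let us compare this with earlier arguments. The proof in \cite{LV} treats the geometric point by symplectic reduction. For the analytic point it relies on the theory of clean phases, which goes back to Duistermaat and Guillemin \cite{DG} and to Weinstein \cite{W}. In H\"ormander's treatment \cite[Proposition 25.1.5$'$]{H2}, one chooses coordinates adapted to the Lagrangian, takes a Fourier transform, and applies stationary phase with the excess variables as parameters. A second route, the closest to ours, is the elimination of the excess in \cite[Chapter VIII]{T} and \cite{CDS}. There one first shows that the critical set fibres over a Lagrangian. One then checks that the phases obtained by freezing the excess variables all parametrize it, and identifies them with each other by H\"ormander's theorem on equivalence of phase functions \cite[Section 3.1]{H1}.

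Thus the normal form of Proposition \ref{prop:normal} is not new as a statement. The simplification is that we obtain it first, directly from the definition of cleanness, and deduce both the geometry and the analysis from it. Apart from the definitions, we use only the local parametrization of conic Lagrangian submanifolds and the integrations by parts which give a meaning to oscillatory integrals. No result of \cite{LV} is used, and no composition theorem on manifolds, even in the transversal case.

Section \ref{sec:prelim} fixes the vocabulary. Section \ref{sec:clean} contains the change of variables. It is applied to $G$-relations in Section \ref{sec:lag} and to operators in Section \ref{sec:fio}.

\bigskip\noindent{\bf Acknowledgments and credits.} Theorem \ref{thm:main} is due to Lescure and Vassout, and Lemma \ref{lem:sum} and Proposition \ref{prop:product} reprove statements of \cite{LV}. Splitting off $e$ fibre variables and integrating over them comes from the works on clean phases quoted above. The cutoff in Step 2 of the final proof is H\"ormander's \cite{H1} and is also used in \cite{LV}. Trivializing a family of functions by a flow is the homotopy method, familiar from Moser \cite{M} and from the Thom--Levine criterion in singularity theory. The description of the route taken in \cite{T,CDS} is partly from memory, and no proof depends on it.

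\section{Definitions and preliminaries}\label{sec:prelim}

We follow the definitions of \cite{LV}. A \emph{local submanifold} is a countable union of submanifolds of one and the same dimension. Its \emph{patches} are the submanifolds of that dimension which it contains. Two submanifolds $Z_1,Z_2$ meet \emph{cleanly with excess $e$} if $Z_1\cap Z_2$ is a submanifold with tangent bundle $TZ_1\cap TZ_2$, and $TZ_1+TZ_2$ has codimension $e$ along it.

\subsection{Non-degenerate phases, Lagrangian distributions}

Let $X$ be a manifold of dimension $n$, $U\subset X$ a chart and $\cV\subset U\times(\RR^M\setminus0)$ an open cone. A \emph{phase function} is a smooth real function $\Phi(x,\vartheta)$ on $\cV$, homogeneous of degree $1$ in $\vartheta$ and without critical points. It is \emph{non-degenerate} if the $M$ components of $\Phi'_\vartheta$ have independent differentials on $C_\Phi=\{\Phi'_\vartheta=0\}$. In that case
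\[
 T_\Phi: C_\Phi\longrightarrow T^*X\setminus0,\qquad (x,\vartheta)\longmapsto(x,\Phi'_x(x,\vartheta))
\]
is a homogeneous Lagrangian immersion. We always take $\cV$ so small that $T_\Phi$ is an embedding, and we denote its image by $\Lambda_\Phi$. Every conic Lagrangian submanifold of $T^*X\setminus0$ is locally of this form. See \cite[Section 3.1]{H1} for these facts.

An \emph{amplitude of order $\mu$} on $\cV$ is a smooth function $c$ which is supported in a cone with compact base contained in $\cV$, vanishes for small $|\vartheta|$, and satisfies
\[
|\partial_x^\alpha\partial_\vartheta^\beta c|\le C_{\alpha\beta}|\vartheta|^{\mu-|\beta|}\quad\text{for all }\alpha,\beta.
\]

\begin{defn}[{\cite[Section 2.3]{LV}}]\label{defn:I}
Let $\Lambda\subset T^*X\setminus0$ be a conic Lagrangian local submanifold. The space $I^\ell(X,\Lambda)$ consists, up to smooth terms, of the locally finite sums of oscillatory integrals
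\begin{equation}\label{eq:osc}
 \int e^{i\Phi(x,\vartheta)}c(x,\vartheta)\,d\vartheta,\qquad \vartheta\in\RR^M,
\end{equation}
where $\Phi$ is non-degenerate, $\Lambda_\Phi$ is a patch of $\Lambda$, and $c$ is an amplitude of order $\ell+(n-2M)/4$. The subscript in $I^\ell_c$ indicates compact support.
\end{defn}

Distributions with values in a bundle are treated in local trivializations. We need two properties of \eqref{eq:osc}, valid for any phase function and obtained by integration by parts \cite[Section 1.2]{H1}.
\begin{itemize}
\item[(O1)] If $c$ vanishes on a conic neighborhood of $C_\Phi$, then \eqref{eq:osc} is smooth.
\item[(O2)] Let $c_\vep\to c$ pointwise, with supports and symbol estimates uniform in $\vep$. Then the integrals \eqref{eq:osc} converge in $\cD'$. Suppose that the data and the test function depend smoothly on further parameters, that the symbol estimates hold jointly, and that $\Phi$ is a phase function for each value of the parameters. Then the pairings with the test function are smooth in the parameters and converge in $C^\infty$.
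\end{itemize}

\subsection{Cotangent groupoids, $G$-relations}

Let $G\rightrightarrows G^{(0)}$ be a Lie groupoid with source $s$, target $r$ and multiplication $m:G^{(2)}\to G$. Write $G_b=s^{-1}(b)$ and $G^b=r^{-1}(b)$. The maps $m$ and
\[
\pi:G^{(2)}\longrightarrow G^{(0)},\qquad(\gamma_1,\gamma_2)\longmapsto s(\gamma_1)=r(\gamma_2)
\]
are submersions. The two projections identify $m^{-1}(\gamma)$ with $G^{r(\gamma)}$ and with $G_{s(\gamma)}$ respectively. If $\gamma=\gamma_1\gamma_2$, the translations give isomorphisms
\begin{equation}\label{eq:transl}
 dR_{\gamma_2}:\ker ds_{\gamma_1}\longrightarrow\ker ds_\gamma,\qquad
 dL_{\gamma_1}:\ker dr_{\gamma_2}\longrightarrow\ker dr_\gamma .
\end{equation}
We set $F_\gamma=\ker ds_\gamma+\ker dr_\gamma$. This is the tangent space at $\gamma$ to the canonical singular foliation of $G$.

Let $\Gamma=T^*G$ be the cotangent groupoid \cite{CDW}, and let $p:\Gamma\to G$ and $p^2:\Gamma^2\to G^2$ be the projections. A pair $(\gamma_1,\xi_1,\gamma_2,\xi_2)$ belongs to $\Gamma^{(2)}$, and has product $m_\Gamma(\gamma_1,\xi_1,\gamma_2,\xi_2)=(\gamma_1\gamma_2,\xi)$, when $(\gamma_1,\gamma_2)\in G^{(2)}$ and
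\begin{equation}\label{eq:prod}
 \xi(dm(w_1,w_2))=\xi_1(w_1)+\xi_2(w_2)\quad\text{for all }(w_1,w_2)\in T_{(\gamma_1,\gamma_2)}G^{(2)}.
\end{equation}
Near any point of $G^{(2)}$ there are coordinates
\[
(x,y,z)\in\RR^n\times\RR^{n-n^{(0)}}\times\RR^{n^{(0)}}
\]
on $G^2$ such that $G^{(2)}=\{z=0\}$ and $m(x,y,0)=x$ in a chart of $G$. With dual coordinates $(\xi,\eta,\zeta)$, formula \eqref{eq:prod} says that
\begin{equation}\label{eq:coord}
 \Gamma^{(2)}=\{z=0,\ \eta=0\},\qquad m_\Gamma(x,y,0,\xi,0,\zeta)=(x,\xi).
\end{equation}

\begin{defn}[{\cite[Section 4.4]{LV}}]
A covector $(\gamma,\xi)$ is admissible if its restrictions to $\ker ds_\gamma$ and to $\ker dr_\gamma$ are both nonzero. (Equivalently, its target and source in $\Gamma$ are nonzero.) A $G$-relation is a conic Lagrangian submanifold $\Lambda\subset T^*G$ made of admissible covectors. It is a family $G$-relation if $\pi$ induces a submersion from $m^*\Lambda\simeq G^{(2)}\times_G\Lambda$ to $G^{(0)}$. A local (family) $G$-relation is a countable union of (family) $G$-relations.
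\end{defn}

\begin{defn}[{\cite[Sections 4.2 and 4.4]{LV}}]
Two $G$-relations $\Lambda_1,\Lambda_2$ are cleanly convolable with excess $e$ if the intersection
\[
 \cC=(\Lambda_1\times\Lambda_2)\cap\Gamma^{(2)}
\]
is clean with excess $e$. Their product is $\Lambda_1.\Lambda_2=m_\Gamma(\cC)$. They are completely convolable if moreover, at every point of $\cC$,
\begin{equation}\label{eq:complete}
 \big((F_{\gamma_1}\times F_{\gamma_2})\cap TG^{(2)}\big)+dp^2(T\cC)=TG^{(2)}.
\end{equation}
\end{defn}

Note that $\dim\cC=2n+3n-(4n-e)=n+e$.

\section{Clean phases and their oscillatory integrals}\label{sec:clean}

Let $\phi(x,y,\theta)$ be a smooth real function, homogeneous of degree $1$ in $\theta$, on an open set $\cW\subset\RR^n\times\RR^q\times(\RR^N\setminus0)$ which is conic in $\theta$. We regard $(y,\theta)$ as fibre variables over $x$ and set
\[
 C_\phi=\{\phi'_y=0,\ \phi'_\theta=0\},\qquad T_\phi=(x,\phi'_x)|_{C_\phi},\qquad\Lambda_\phi=T_\phi(C_\phi).
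\]
We call $\phi$ \emph{clean with excess $e$} if $\phi'_x\neq0$ on $C_\phi$, and $C_\phi$ is a submanifold of dimension $n+e$ whose tangent spaces are given by $d\phi'_y=0$, $d\phi'_\theta=0$. A change of fibre coordinates, possibly depending on $x$, multiplies $(\phi'_y,\phi'_\theta)$ by an invertible matrix and leaves $\phi'_x$ unchanged on $C_\phi$. So these notions do not depend on the fibre coordinates.

\subsection{Removing the excess variables}

\begin{prop}\label{prop:normal}
Let $\phi$ be clean with excess $e$ and set $M=q+N-e$. Every point of $C_\phi$ has a conic neighborhood $\cW_0$ with a diffeomorphism
\[
 \Psi:\cV\times B\longrightarrow\cW_0,\qquad(x,\vartheta,v)\longmapsto(x,y,\theta),
\]
which intertwines the dilations of $\vartheta$ and of $\theta$ and satisfies
\[
 \phi\circ\Psi(x,\vartheta,v)=\Phi(x,\vartheta).
\]
Here $\cV\subset\RR^n\times(\RR^M\setminus0)$ is an open cone, $B\subset\RR^e$ is an open ball, and $\Phi$ is a non-degenerate phase function.
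\end{prop}

\begin{proof}
Let $\lambda=|\theta|$ and let $t\in\RR^{q+N-1}$ be local coordinates for $(y,\theta/|\theta|)$, the given point being at $(x,t)=(x_0,0)$. Then $\phi=\lambda\psi(x,t)$, and $C_\phi$ is the cone over
\[
 \Sigma=\{\psi=0,\ \psi'_t=0\}.
\]
By cleanness, $\Sigma$ has codimension $M$ and the differentials of $\psi$ and of the $\psi'_{t_i}$ at $(x_0,0)$ span a space of dimension $M$. Since $d\psi\neq0$, we can reorder the variables as $t=(t',t'')\in\RR^{M-1}\times\RR^e$ so that $d\psi$ and the components of $d\psi'_{t'}$ form a basis of that space.

Near $(x_0,0)$, the equations $\psi=0$, $\psi'_{t'}=0$ then define a submanifold which contains $\Sigma$ and has the same dimension, hence locally equals $\Sigma$. The function $\psi'_{t''}$ vanishes on it. Taking $(\psi,\psi'_{t'})$ as part of a coordinate system, Taylor's formula gives
\begin{equation}\label{eq:relation}
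 \psi'_{t''}=P\,\psi'_{t'}+\psi\,Q\quad\text{near }(x_0,0),
\end{equation}
with a smooth real matrix $P(x,t)$ and a smooth real vector $Q(x,t)$.

For $(x,u,v)\in\RR^n\times\RR^{M-1}\times\RR^e$, consider the differential equation
\begin{equation}\label{eq:ode}
 \dot h(\sigma)=-\,{}^tP\big(x,h(\sigma),\sigma v\big)\,v,\qquad h(0)=u.
\end{equation}
Its solution is constant when $v=0$. So for $(x,u,v)$ near $(x_0,0,0)$ it exists on $[0,1]$ and depends smoothly on $(x,u,v)$. By \eqref{eq:relation},
\[
 \frac{d}{d\sigma}\,\psi\big(x,h(\sigma),\sigma v\big)=\langle\psi'_{t''}-P\psi'_{t'},v\rangle=\langle Q,v\rangle\,\psi .
\]
Therefore
\[
 \psi(x,h(1),v)=g(x,u,v)\,\psi(x,u,0),\qquad g=\exp\int_0^1\langle Q,v\rangle\,d\sigma>0 .
\]
The map $(x,u,v)\mapsto(x,h(1),v)$ preserves $v$ and is the identity on $\{v=0\}$, so it is a local diffeomorphism at $(x_0,0,0)$. Restrict it to a small product of balls, the last factor being $B$, and set
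\[
 \vartheta=(\vartheta_0,\vartheta')=\lambda\,g(x,u,v)\,(1,u)\in\RR\times\RR^{M-1}.
\]
Then $(x,\vartheta,v)$ are coordinates which range over a product $\cV\times B$ and have the required homogeneity. In these coordinates,
\[
 \phi=\vartheta_0\,\psi(x,\vartheta'/\vartheta_0,0)=:\Phi(x,\vartheta).
\]
On $C_\phi$ we still have $\Phi'_x\neq0$, and the differentials of the fibre derivatives still span a space of dimension $M$. Since $\phi'_v$ is identically zero, the $M$ components of $d\Phi'_\vartheta$ are independent.
\end{proof}

In these coordinates
\begin{equation}\label{eq:fibration}
 C_\phi\cap\cW_0=C_\Phi\times B,\qquad T_\phi(x,\vartheta,v)=T_\Phi(x,\vartheta).
\end{equation}
Thus $T_\phi$ is locally a submersion onto a conic Lagrangian submanifold $\Lambda_\Phi$. In particular $\Lambda_\phi$ is a conic Lagrangian local submanifold, and the $\Lambda_\Phi$ are patches of it.

\subsection{Integrating the excess variables}

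\begin{cor}\label{cor:integral}
Let $\phi$ be clean with excess $e$, let $a(x,y,\theta)$ be an amplitude of order $\mu$ on $\cW$, and let $\chi\in C^\infty_c(\RR^N)$ be equal to $1$ near $0$. Then
\begin{equation}\label{eq:cleanint}
 \lim_{\vep\to0}\iint e^{i\phi(x,y,\theta)}a(x,y,\theta)\chi(\vep\theta)\,dy\,d\theta
\end{equation}
exists in $\cD'(\RR^n)$ and belongs to $I^{\mu+(N-q+e)/2-n/4}(\RR^n,\Lambda_\phi)$.
\end{cor}

\begin{proof}
By a finite partition of unity, homogeneous of degree $0$, we may assume that the cone supporting $a$ either avoids $C_\phi$ or lies in one of the sets $\cW_0$.

In the first case, the operator
\[
 -i\big(|\phi'_y|^2+|\theta|^2|\phi'_\theta|^2\big)^{-1}\big(\phi'_y\cdot\partial_y+|\theta|^2\phi'_\theta\cdot\partial_\theta\big)
\]
fixes $e^{i\phi}$, and its transpose lowers the order of amplitudes by $1$. Repeated integration by parts shows that the limit exists and is smooth.

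In the second case we change variables by $\Psi$. A dilation by $\lambda$ multiplies $dy\,d\theta$ by $\lambda^N$ and $d\vartheta\,dv$ by $\lambda^M$. Hence the Jacobian $J=|\det\partial(y,\theta)/\partial(\vartheta,v)|$ is homogeneous of degree $N-M$ in $\vartheta$. Since $y$ and $\theta$ are homogeneous of degrees $0$ and $1$ in $\vartheta$, the chain rule shows that $a\circ\Psi$ is an amplitude of order $\mu$. Its support is compact in $v$, so
\begin{equation}\label{eq:amplitude}
 c(x,\vartheta)=\int_B (a\circ\Psi)(x,\vartheta,v)\,J(x,\vartheta,v)\,dv
\end{equation}
is an amplitude of order $\mu+N-M$ on $\cV$. Replacing $a$ by $a\chi(\vep\theta)$, $0<\vep\le1$, gives amplitudes $c_\vep$ which satisfy the same estimates uniformly and tend to $c$. By Fubini's theorem and (O2), the limit \eqref{eq:cleanint} equals
\[
 \lim_{\vep\to0}\int e^{i\Phi}c_\vep\,d\vartheta=\int e^{i\Phi}c\,d\vartheta .
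\]
By Definition \ref{defn:I}, this belongs to $I^\ell(\RR^n,\Lambda_\phi)$ with $\ell+(n-2M)/4=\mu+N-M$. As $M=q+N-e$, we find $\ell=\mu+(N-q+e)/2-n/4$.
\end{proof}

\section{Products of Lagrangian submanifolds in the cotangent groupoid}\label{sec:lag}

In this section $\Lambda_1,\Lambda_2$ are $G$-relations, cleanly convolable with excess $e$. Apply \eqref{eq:prod} to $(w_1,0)$ with $w_1\in\ker ds$, and to $(0,w_2)$ with $w_2\in\ker dr$. This gives $\xi(dR_{\gamma_2}w_1)=\xi_1(w_1)$ and $\xi(dL_{\gamma_1}w_2)=\xi_2(w_2)$. So all the covectors of $\Lambda_1.\Lambda_2$ are admissible, and in particular nonzero.

\begin{lem}\label{lem:sum}
Let $\phi_j(\gamma_j,\theta_j)$, $j=1,2$, be non-degenerate phase functions with $\Lambda_{\phi_j}\subset\Lambda_j$. In the coordinates of \eqref{eq:coord}, set
\[
\theta=(\theta_1,\theta_2),\qquad \phi(x,y,\theta)=(\phi_1+\phi_2)|_{z=0}.
\]
Then $\phi$ is clean with excess $e$. The map $T_{\phi_1}\times T_{\phi_2}$ identifies $C_\phi$ with an open subset of $\cC$, and $T_\phi$ with $m_\Gamma$.
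\end{lem}

\begin{proof}
We work over the domain of the coordinates. Let $\widetilde\phi(x,y,z,\theta)=\phi_1+\phi_2$. The manifold $C_{\phi_1}\times C_{\phi_2}$ is defined by $\widetilde\phi'_\theta=0$, and its tangent spaces by $d\widetilde\phi'_\theta=0$. The map $T_{\phi_1}\times T_{\phi_2}$ identifies it with an open subset of $\Lambda_1\times\Lambda_2$, in such a way that $\xi=\widetilde\phi'_x$ and $\eta=\widetilde\phi'_y$.

By \eqref{eq:coord}, the part of $\cC$ in this open set corresponds to
\[
\{\widetilde\phi'_\theta=0,\ z=0,\ \widetilde\phi'_y=0\}=C_\phi,
\]
which is therefore a manifold of dimension $n+e$. The equality $T\cC=T(\Lambda_1\times\Lambda_2)\cap T\Gamma^{(2)}$ says that its tangent spaces are given by $d\widetilde\phi'_\theta=0$, $dz=0$, $d\widetilde\phi'_y=0$. On $\{z=0\}$ these equations read $d\phi'_\theta=0$, $d\phi'_y=0$. Finally $m_\Gamma$ corresponds to $(x,\phi'_x)$, and we have just seen that this covector is nonzero.
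\end{proof}

\begin{prop}\label{prop:product}
The product $\Lambda_1.\Lambda_2$ is a local $G$-relation. If $\Lambda_1,\Lambda_2$ are completely convolable, it is a local family $G$-relation.
\end{prop}

\begin{proof}
By Lemma \ref{lem:sum} and \eqref{eq:fibration}, each point of $\cC$ has a neighborhood which $m_\Gamma$ maps submersively onto a conic Lagrangian submanifold $\Lambda$. Its covectors are admissible, so $\Lambda$ is a $G$-relation. Countably many such neighborhoods cover $\cC$, which proves the first assertion.

Assume \eqref{eq:complete}. Let $(\gamma,\xi)\in\Lambda$ be the image of a point $(\gamma_1,\xi_1,\gamma_2,\xi_2)$ of the neighborhood, and set $E=dp(T_{(\gamma,\xi)}\Lambda)$. We apply $dm$ to \eqref{eq:complete}. The second summand is mapped into $E$, because $m\circ p^2=p\circ m_\Gamma$. For $(w_1,w_2)$ in the first summand, \eqref{eq:transl} and $r\circ R_{\gamma_2}=r$ give
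\[
 dr(dm(w_1,w_2))=dr(w_1)\in dr(\ker ds_{\gamma_1})=dr(\ker ds_\gamma),
\]
so $dm(w_1,w_2)\in F_\gamma$. Hence $F_\gamma+E=T_\gamma G$.

Now take any point of $m^{-1}(\gamma)$. There $\ker d\pi=\ker ds\times\ker dr$, so $dm(\ker d\pi)=F_\gamma$ by \eqref{eq:transl}. It follows that $\ker d\pi+dm^{-1}(E)=TG^{(2)}$, that is, $d\pi$ maps $dm^{-1}(E)$ onto $TG^{(0)}$. Since $dm^{-1}(E)$ is the projection to $TG^{(2)}$ of the tangent space of $G^{(2)}\times_G\Lambda$, the patch $\Lambda$ is a family $G$-relation.
\end{proof}

\section{Composition of Fourier integral operators on groupoids}\label{sec:fio}

\subsection{Definitions}

Let $\Omega^{1/2}$ be the bundle of half-densities on $\ker ds\oplus\ker dr$. A \emph{(family) Fourier integral $G$-operator} is an element of $I^\ell(G,\Lambda;\Omega^{1/2})$, where $\Lambda$ is a local (family) $G$-relation \cite[Section 5.1]{LV}.

For smooth compactly supported sections, $A_1*A_2(\gamma)$ is the integral of $A_1(\gamma_1)A_2(\gamma_2)$ over $m^{-1}(\gamma)$. Equivalently, for a test section $f$,
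\begin{equation}\label{eq:conv}
 \langle A_1*A_2,f\rangle=\Big\langle A_1,\ \gamma_1\mapsto\int_{G^{s(\gamma_1)}}A_2(\gamma_2)f(\gamma_1\gamma_2)\Big\rangle .
\end{equation}
This formula defines the convolution of compactly supported distributions whenever $A_2$ is a smooth family of distributions on the fibres of $r$ \cite{LMV}. We check this condition in Step 1 below.

\subsection{The composition theorem}

\begin{thm}[Lescure--Vassout]\label{thm:main}
Let $\Lambda_1,\Lambda_2$ be $G$-relations, cleanly convolable with excess $e$, and let $A_j\in I^{m_j}_c(G,\Lambda_j;\Omega^{1/2})$, $j=1,2$. Then $\Lambda_1.\Lambda_2$ is a local $G$-relation and
\[
 A_1*A_2\in I^{m_1+m_2+e/2+n^{(0)}/2-n/4}(G,\Lambda_1.\Lambda_2;\Omega^{1/2}).
\]
If $\Lambda_1,\Lambda_2$ are completely convolable, then $A_1*A_2$ is a family Fourier integral $G$-operator.
\end{thm}

\begin{proof}
By Proposition \ref{prop:product}, only the displayed assertion remains to be proved.

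\smallskip\noindent\emph{Step 1. The product as an oscillatory integral.}
By compactness of the supports and bilinearity, we may assume that each $A_j$ is either smooth or a single integral
\[
 A_j(\gamma_j)=\int e^{i\phi_j(\gamma_j,\theta_j)}a_j(\gamma_j,\theta_j)\,d\theta_j,\qquad\theta_j\in\RR^{N_j},
\]
with $a_j$ of order $\mu_j=m_j+(n-2N_j)/4$. Admissibility is an open conic condition. So, after splitting off a smooth term by (O1), we may assume that $a_j$ is supported in a cone with compact base on which $d_{\gamma_j}\phi_j$ is admissible, and that $a_j=0$ for $|\theta_j|\le1$. A smooth $A_j$ is written in the same way, with $N_j=0$, $\phi_j=0$, $a_j=A_j$ and $\mu_j=0$.

Take $\chi_j\in C_c^\infty(\RR^{N_j})$ equal to $1$ near $0$, and let $A_j^\vep$ be the smooth section obtained by inserting $\chi_j(\vep\theta_j)$ in the integral. By (O2), $A_1^\vep\to A_1$ in $\cD'$, with supports in a fixed compact set. If $N_2>0$, admissibility shows that $\phi_2$ restricts to a phase function on each fibre of $r$, near the support of $a_2$. By (O2) with parameters, $A_2$ is then a smooth family on these fibres, and the inner integral of \eqref{eq:conv} for $A_2^\vep$ converges in $C^\infty$ to that for $A_2$. This is trivial if $N_2=0$. Hence $A_1^\vep*A_2^\vep\to A_1*A_2$ in $\cD'$.

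Now use a partition of unity on $G^{(2)}$ and the coordinates of \eqref{eq:coord}. We find that $A_1*A_2$ is the limit of a finite sum of integrals as in \eqref{eq:cleanint}, with
\[
 q=n-n^{(0)},\quad N=N_1+N_2,\quad\phi=(\phi_1+\phi_2)|_{z=0},\quad a=\rho\,(a_1a_2)|_{z=0},
\]
and $\chi=\chi_1\otimes\chi_2$. Here $\rho(x,y)\in C_c^\infty$ accounts for the partition of unity and the densities. We treat these integrals one at a time.

\smallskip\noindent\emph{Step 2. Frequencies of different sizes.}
The vectors $\partial_{y_i}$ span the tangent space to the fibre of $m$, which projects isomorphically onto $\ker dr_{\gamma_1}$ and onto $\ker ds_{\gamma_2}$. By admissibility, homogeneity and compactness, there is $\delta\in(0,1)$ such that
\[
 \delta|\theta_j|\le|\partial_y\phi_j|\le\delta^{-1}|\theta_j|\quad\text{on }\operatorname{supp}a,\qquad j=1,2.
\]
If $N_1=N_2=0$, the product is smooth. If exactly one $N_j$ is zero, set $\kappa=0$. Otherwise let $\kappa(\theta)$ be smooth and homogeneous of degree $0$ on $\RR^N\setminus0$, equal to $1$ where $\delta^2/2\le|\theta_1|/|\theta_2|\le2/\delta^2$, and zero near $\{\theta_1=0\}\cup\{\theta_2=0\}$.

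On the support of $(1-\kappa)a$, the triangle inequality gives
\[
 |\phi'_y|\ge\tfrac{\delta}{2}\max(|\theta_1|,|\theta_2|)\ge\tfrac{\delta}{4}|\theta| .
\]
On this set all the $(x,y)$-derivatives of $\phi$ are $O(|\theta|)$, and those of $(1-\kappa)a$ are $O(|\theta|^{|\mu_1|+|\mu_2|})$. Each integration by parts with $-i|\phi'_y|^{-2}\phi'_y\cdot\partial_y$ thus gains a factor $|\theta|^{-1}$, while each derivative in $x$ costs at most a factor $|\theta|$. So the contribution of $(1-\kappa)a$ converges in $C^\infty$ as $\vep\to0$. In particular, $A_1*A_2$ is smooth if one of the factors is.

\smallskip\noindent\emph{Step 3. Comparable frequencies.}
On the support of $\kappa a$, the sizes $|\theta_1|$, $|\theta_2|$ and $|\theta|$ are comparable. So $\kappa a$ is an amplitude on the domain of $\phi$, of order
\[
 \mu=\mu_1+\mu_2=m_1+m_2+(n-N)/2 .
\]
By Lemma \ref{lem:sum}, $\phi$ is clean with excess $e$ and $\Lambda_\phi\subset\Lambda_1.\Lambda_2$. By Corollary \ref{cor:integral}, the contribution of $\kappa a$ is a Lagrangian distribution associated with $\Lambda_1.\Lambda_2$, of order
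\[
 \mu+\frac{N-(n-n^{(0)})+e}{2}-\frac n4=m_1+m_2+\frac e2+\frac{n^{(0)}}2-\frac n4 .\qedhere
\]
\end{proof}

\begin{rmk}\
\begin{enumerate}
\item The statement in \cite{LV} assumes in addition that the $\Lambda_j$ are closed and, for the last assertion, that they are family $G$-relations. The proof above does not need these assumptions.
\item For the pair groupoid $G=X\times X$ we have $n=2n^{(0)}$, and we recover the order $m_1+m_2+e/2$ of the clean composition theorem on $X$ \cite[Theorem 25.2.3]{H2}.
\item Formula \eqref{eq:amplitude} gives a full amplitude of each local piece of the product, with no asymptotic expansion. By \eqref{eq:fibration} and Lemma \ref{lem:sum}, its restriction to $C_\Phi$ is an integral over the fibres of $m_\Gamma|_{\cC}$. The intrinsic formula for the principal symbol in terms of Maslov bundles is a separate result \cite[Section 5.3]{LV}, which we do not revisit.
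\end{enumerate}
\end{rmk}

\end{document}
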